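\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{The Exact Range of Validity of the Large-$a$ Expansion\\ of Kummer Functions, and of Olver's Bessel-Type Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Volkmer proved that the Bessel-type expansion of the Kummer function $U(\frac14u^2+\frac12b,b,z^2)$ for large $u$ holds on all sheets over a fixed disk $|z|\le R$. We allow $R$ to grow and $u$ to vary in the closed right half-plane, and show that the expansion holds if and only if $R^3/|u|\to0$ and $|u|(\pi\Re u-2R)\to+\infty$. In closed subsectors we obtain factorial error bounds which are uniform for all complex $z=o(u^{1/3})$ and $b=o(u^{4/3})$. Both exponents are optimal. For Olver's general differential equation we find a necessary and sufficient condition for validity on all sheets over an arbitrary symmetric simply connected domain.
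\end{abstract}

\noindent{\it Mathematics Subject Classification:} 33C15; 34E05; 34M60; 41A60

\section{Introduction}

For large $a=\frac14u^2+\frac12b$ the Kummer function $U(a,b,z^2)$ has an asymptotic expansion in terms of $K_{b-1}(uz)$ and $K_b(uz)$ with polynomial coefficients. Slater~\cite{S} derived it from a theorem of Olver~\cite{O} on a differential equation containing an arbitrary even analytic function $f$, and Temme~\cite{T} corrected its normalization. Olver did not expect his expansion to hold beyond $|\arg z|\le\frac32\pi$. Volkmer~\cite{V} showed that it holds for all $\arg z$ if the underlying domain $D$ is a disk. He deduced the expansion of $U$ for all $\arg z$, with $|z|$ bounded, $b$ fixed, and $u\to\infty$ on a fixed ray in the open right half-plane.

We replace these hypotheses by conditions that are necessary as well as sufficient. Our first result, Theorem~\ref{main1}, concerns Olver's equation with any complex order on any simply connected domain $D=-D$. The expansion holds on all sheets over $D$ precisely when $f$ continues meromorphically to the union of the vertical segments with end points in $D$, and the solutions remain single-valued at the poles. In particular, it holds for every $f$ precisely when $D$ is convex in the vertical direction.

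Our second result concerns $U$. For fixed $b$, for $|\arg u|\le\frac12\pi$, and for $R$ bounded away from $0$, the expansion holds on all sheets over $|z|\le R$ if and only if
\begin{gather}\label{range}
R^3/|u|\to0\qquad\text{and}\qquad |u|(\pi\Re u-2R)\to+\infty
\end{gather}
(Theorem~\ref{main3}). Thus, for fixed $R$, the natural region for $u$ is the half-plane $\Re u>2R/\pi$. For $|\arg u|\le\frac12\pi-\delta$ we also represent the coefficients of the two Bessel functions exactly by Laplace integrals, and bound the remainders with a constant that depends on $\delta$ alone (Theorem~\ref{main2}).

Some related work should be mentioned. Temme~\cite{T} treats bounded $z$ and $b$, and reaches negative $a$ through connection formulas. The scale $|z|^3\approx|u|$ is familiar from classical one-term approximations \cite[Section~6.13]{E}. Expansions of a different kind, involving a Liouville transformation and Airy functions, cover larger $z$. See Dunster~\cite{D}, where the parameters are real and $a\to-\infty$, and the references there. Exact analytic coefficient functions, estimated near a transition point through their values on a surrounding contour, are used in \cite{B,D,DGS}. The work closest to the necessity part of Theorem~\ref{main1} is that of Ishkin~\cite{I1,I2}, who connected meromorphic continuation without monodromy to the spectral behavior of Sturm--Liouville operators on a curve.

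Section~\ref{known} fixes the notation and recalls the known results. In Section~\ref{sheets} we pass from one sheet to all sheets. Sections~\ref{triangle} and~\ref{domain} settle the question for Olver's equation. Sections~\ref{kummer} and~\ref{exact} are devoted to Kummer functions.

\section{The results of Olver and Volkmer}\label{known}

Let $D=-D$ be a simply connected domain containing $0$, let $f$ be even and analytic in $D$, and let $\mu\in\C$. We write $\tilde D$ for the part of the Riemann surface of the logarithm lying over $D\setminus\{0\}$. Olver's equation is
\begin{gather*}
w''=\frac1zw'+\left(u^2+\frac{\mu^2-1}{z^2}+f(z)\right)w .
\end{gather*}
With $w=zv=z^{1/2}y$ it takes the forms
\begin{gather}
v''+\frac1zv'=\left(u^2+\frac{\mu^2}{z^2}+f(z)\right)v,\label{veq}\\
y''=\big(u^2+Q(z)\big)y,\qquad Q(z)=\frac{\mu^2-\frac14}{z^2}+f(z).\label{yeq}
\end{gather}
All solutions are analytic on $\tilde D$. Define even functions $A_s$ and odd functions $B_s$, analytic in $D$, by $A_0=1$, $A_s(0)=0$ for $s\ge1$, and
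\begin{gather}\label{rec}
\begin{aligned}
2B_s(z)&=-A_s'(z)+\int_0^z\left(f(t)A_s(t)-\frac{2\mu+1}{t}A_s'(t)\right)dt,\\
2A_{s+1}(z)&=\frac{2\mu+1}{z}B_s(z)-B_s'(z)+\int f(z)B_s(z)\,dz .
\end{aligned}
\end{gather}
We abbreviate
\begin{gather*}
k_0=K_\mu(uz),\qquad k_1=-\frac zuK_{\mu+1}(uz),\qquad
S_N=k_0\sum_{s=0}^{N-1}\frac{A_s(z)}{u^{2s}}+k_1\sum_{s=0}^{N-1}\frac{B_s(z)}{zu^{2s}} .
\end{gather*}
The series $S_\infty$ is a formal solution of \eqref{veq}. Olver's expansion is
\begin{gather}\label{olver}
v=S_N+gk_0+hk_1,\qquad |g|+|h|=O\big(|u|^{-2N}\big).
\end{gather}
For $\Re\mu\ge0$ and $0<u\to\infty$, Olver \cite[Theorem~D]{O} constructs such a solution on a region contained in $|\arg z|\le\frac32\pi$. Volkmer \cite[Theorem~4.1]{V} proves that, when $D$ is a disk, \eqref{olver} holds on every smaller disk uniformly in $\arg z$.

For Kummer functions one takes
\begin{gather}\label{par}
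f(z)=z^2,\qquad \mu=b-1,\qquad \kappa=\tfrac14u^2,\qquad a=\kappa+\tfrac12b .
\end{gather}
Then \eqref{veq} has the solution
\begin{gather}\label{vU}
v(u,z)=\tfrac12\Gamma(1+a-b)\big(\tfrac12uz\big)^{\mu}e^{-z^2/2}U\big(a,b,z^2\big).
\end{gather}
By \cite[Theorem~8.7]{V}, for fixed $b\in\C$, $N$ and $R$, this solution satisfies \eqref{olver} as $0<u\to\infty$, uniformly for $0<|z|\le R$ and all $\arg z$.

\section{From one sheet to all sheets}\label{sheets}

The functions $g$, $h$ in \eqref{olver} are not unique. We first show that there is a distinguished choice, which does not depend on the sheet. For functions on $\tilde D$ put
\begin{gather*}
[\varphi,\chi](z)=\varphi(z)\chi\big(ze^{\pi i}\big)-\varphi\big(ze^{\pi i}\big)\chi(z).
\end{gather*}

\begin{Lemma}\label{coef}
Let $u\ne0$, and let $v$ be any solution of \eqref{veq}. There are unique even analytic functions $\alpha$, $\beta$ in $D$ such that $v=\alpha k_0+\beta k_1$ on $\tilde D$. They are given by
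\begin{gather}\label{cramer}
\alpha=\frac{iu^2}{\pi}[v,k_1],\qquad \beta=\frac{iu^2}{\pi}[k_0,v].
\end{gather}
Moreover,
\begin{gather}\label{Isol}
\frac{i}{\pi}\Big(v\big(ze^{\pi i}\big)-e^{-\pi i\mu}v(z)\Big)=\alpha I_\mu(uz)+\beta\,\frac zuI_{\mu+1}(uz).
\end{gather}
\end{Lemma}

\begin{proof}
Choose $\nu=\pm\mu$ with $\Re\nu\ge0$. By the method of Frobenius in the variable $z^2$, the functions $v$, $k_0$ and $k_1=u^{-2}(zk_0'-\mu k_0)$ have near $0$ the form
\begin{gather*}
\varphi(z)=z^{-\nu}\varphi_1\big(z^2\big)+z^\nu\ell(z)\varphi_2\big(z^2\big).
\end{gather*}
Here $\varphi_1$, $\varphi_2$ are analytic, $\ell(z)=\ln z$ if $\nu$ is an integer, and $\ell(z)=1$ otherwise. Hence $\varphi(ze^{\pi i})-e^{-\pi i\nu}\varphi(z)$ is a constant multiple of $z^\nu\varphi_2(z^2)$. It follows that the bracket of two such functions is $O(|\ln z|)$ as $z\to0$ with bounded argument. It also follows that
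\begin{gather*}
\varphi\big(ze^{2\pi i}\big)=2\cos(\pi\mu)\varphi\big(ze^{\pi i}\big)-\varphi(z),
\end{gather*}
so the bracket is invariant under $z\mapsto ze^{\pi i}$. It is therefore even and analytic in $D$.

By \cite[(10.34.2)]{NIST},
\begin{gather*}
k_0\big(ze^{\pi i}\big)=e^{-\pi i\mu}k_0(z)-\pi iI_\mu(uz),\qquad
k_1\big(ze^{\pi i}\big)=e^{-\pi i\mu}k_1(z)-\pi i\frac zuI_{\mu+1}(uz).
\end{gather*}
The Wronskian \cite[(10.28.2)]{NIST} gives $[k_0,k_1]=-\pi i/u^2$. Cramer's rule yields existence, uniqueness and \eqref{cramer}, and the last display yields \eqref{Isol}.
\end{proof}

We call $\alpha$, $\beta$ the coefficient functions of $v$, and we set
\begin{gather*}
g_N=\alpha-\sum_{s=0}^{N-1}\frac{A_s(z)}{u^{2s}},\qquad h_N=\beta-\sum_{s=0}^{N-1}\frac{B_s(z)}{zu^{2s}} .
\end{gather*}
These functions are even and analytic in $D$, and $v=S_N+g_Nk_0+h_Nk_1$ on every sheet.

\begin{Lemma}\label{transfer}
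Let $N\ge0$, $|uz|\ge1$ and $-\pi\le\arg(uz)\le0$. Suppose that
\begin{gather*}
|v(t)-S_N(t)|\le\epsilon|ut|^{-1/2}\big|e^{-ut}\big|\qquad\text{for}\quad t=z\quad\text{and}\quad t=ze^{\pi i}.
\end{gather*}
Then $|g_N(z)|+|zh_N(z)/u|\le C\epsilon$, where $C$ depends only on $\mu$.
\end{Lemma}

\begin{proof}
Formulas \eqref{cramer} hold with $g_N$, $h_N$, $v-S_N$ in place of $\alpha$, $\beta$, $v$. Now use the bound $|K_\nu(\xi)|\le C|\xi|^{-1/2}|e^{-\xi}|$, valid for $|\xi|\ge1$, $|\arg\xi|\le\pi$.
\end{proof}

\begin{Remark}\label{unbounded}
The constant does not depend on $z$, $f$ or $D$. Let $E=-E$ be any subset of $D$, bounded or not, containing a neighborhood of $0$. Suppose that $v=S_N+gk_0+hk_1$ with $|g|+|zh|=O(u^{-2N})$ as $0<u\to\infty$, uniformly for $z\in E\setminus\{0\}$, $|\arg z|\le\pi$. Then Lemma~\ref{transfer} and the maximum principle near $0$ give $g_N=O(u^{-2N})$ and $(1+|z|)h_N=O(u^{1-2N})$ uniformly on $E$, and hence on all sheets over $E$.
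\end{Remark}

\section{A continuation lemma}\label{triangle}

In this section $Q$ denotes an arbitrary analytic function. The next proof uses transformation operators and Marchenko's integral equation~\cite{M}. Its second step follows the idea of Simon's local uniqueness theorem~\cite{Si}.

\begin{Lemma}\label{tri}
Let $p\ne q$ and $\Re p=\Re q=d>0$. Let $\Delta$ be the open triangle with vertices $0$, $p$, $q$. Let $Q$ be analytic and bounded in the $\epsilon$-neighborhood $G$ of $[0,p]\cup[0,q]$. Suppose that, for large $u>0$, the equation $y''=(u^2+Q)y$ has a solution $\psi$ in $G$ such that
\begin{gather*}
e^{uz}\psi(z)\to1,\qquad u^{-1}e^{uz}\psi'(z)\to-1\qquad\text{for}\quad z=0,p,q
\end{gather*}
as $u\to\infty$. Then, for every $u\in\C$, every solution in $G$ extends meromorphically to $G\cup\Delta$.
\end{Lemma}

\begin{proof}
Both $G$ and $G\cup\Delta$ are star-shaped with respect to $0$.

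{\it Step $1$.} On each ray from $0$ we use the transformation operator of \cite[Section~1.2]{M}. The solution with $y(0)=1$, $y'(0)=u$ is
\begin{gather}\label{transm}
Y(z,u)=e^{uz}+\int_{-z}^zP(z,t)e^{ut}\,dt,
\end{gather}
where $P$ is independent of $u$ and solves the Goursat problem
\begin{gather*}
P_{zz}-P_{tt}=Q(z)P,\qquad P(z,z)=\frac12\int_0^zQ(t)\,dt,\qquad P(z,-z)=0 .
\end{gather*}
Successive approximation shows that $z\mapsto P(z,z\,\cdot)$ is a bounded analytic map from $G$ to $C[-1,1]$. In the same way, the Volterra equation
\begin{gather*}
P(z,z)+\Phi(2z)+\int_{-z}^zP(z,s)\Phi(z+s)\,ds=0
\end{gather*}
has a solution $\Phi$ analytic in $2G$, and $\Phi(0)=0$. We claim that
\begin{gather}\label{march}
\Lambda(z,t):=P(z,t)+\Phi(z+t)+\int_{-t}^zP(z,s)\Phi(t+s)\,ds=0
\end{gather}
for $z\in G$, $t\in[-z,z]$. Indeed, two integrations by parts give
\begin{gather*}
\big(\partial_z^2-\partial_t^2\big)\int_{-t}^zP(z,s)\Phi(t+s)\,ds
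=2\Phi(z+t)\frac{d}{dz}P(z,z)+Q(z)\int_{-t}^zP(z,s)\Phi(t+s)\,ds .
\end{gather*}
Hence $\Lambda_{zz}-\Lambda_{tt}=Q\Lambda$. Since $\Lambda(z,\pm z)=0$, uniqueness for the Goursat problem proves \eqref{march}.

{\it Step $2$.} Put
\begin{gather*}
r_p(u)=\int_0^{2p}\Phi(s)e^{-us}\,ds,\qquad \psi_p(z)=Y(z,-u)+r_p(u)Y(z,u).
\end{gather*}
For $z\in[0,p]$ we insert \eqref{transm} and multiply out. The result is
\begin{gather*}
\psi_p(z)=e^{-uz}+\int_{-z}^{2p+z}\Lambda_p(z,t)e^{-ut}\,dt,
\end{gather*}
where $\Lambda_p$ is bounded, independent of $u$, and equal to $\Lambda=0$ for $t\in[-z,z]$. Thus $\psi_p(z)=O(e^{-uz})$ on $[0,p]$ as $0<u\to\infty$. The differential equation and Taylor's formula on a piece of length $1/u$ give $\psi_p'(p)=O(ue^{-ud})$.

Write $\psi=c_-Y(\cdot,-u)+c_+Y(\cdot,u)$. The hypothesis at $0$ gives $c_-\to1$. Evaluating the Wronskian of $\psi$ and $\psi_p$ at $0$ and at $p$, we find $2u(c_-r_p-c_+)=O(ue^{-2ud})$. The same holds with $q$ in place of $p$. Therefore
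\begin{gather}\label{small}
r_p(u)-r_q(u)=O\big(e^{-2ud}\big).
\end{gather}

{\it Step $3$.} Let $\gamma$ be the polygonal path from $2q$ through $0$ to $2p$. For $\Re\zeta<0$,
\begin{gather*}
\frac1{2\pi i}\int_\gamma\frac{\Phi(s)}{s-\zeta}\,ds=\frac1{2\pi i}\int_0^\infty\big(r_p(u)-r_q(u)\big)e^{u\zeta}\,du .
\end{gather*}
By \eqref{small} the right-hand side is analytic for $\Re\zeta<2d$. So the identity persists in the part of this half-plane outside $2\overline\Delta$. By Plemelj's formula, the difference of the two sides in $2\Delta$ has boundary values $\pm\Phi$ on the two open sides of $\gamma$, the sign depending on the orientation. Since $G\cap\Delta$ is connected, $\Phi$ extends analytically to $2(G\cup\Delta)$.

{\it Step $4$.} For $z\in G\cup\Delta$ consider the equation
\begin{gather*}
\phi_z(\tau)+z\int_{-\tau}^1\phi_z(\sigma)\Phi\big(z(\tau+\sigma)\big)\,d\sigma=-\Phi\big(z(1+\tau)\big),\qquad -1\le\tau\le1 .
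\end{gather*}
The integral operator is compact on $C[-1,1]$, analytic in $z$, and zero at $z=0$. By the analytic Fredholm theorem~\cite{St}, the solution $\phi_z$ is meromorphic in $G\cup\Delta$. By \eqref{march} it equals $P(z,z\,\cdot)$ near $0$, hence in $G$. Now \eqref{transm} continues $Y(z,\pm u)$ and $\partial_uY(z,0)$ meromorphically. These functions span all solutions.
\end{proof}

\section{Removal of the restriction on $D$}\label{domain}

We return to the notation of Section~\ref{known}. Let $\Omega$ be the union of all segments $[z,w]$ with $z,w\in D$, $\Re z=\Re w$. This is a symmetric domain containing $D$. Its vertical sections are intervals, so it is simply connected. If $f$ has been continued meromorphically, we call a pole {\it apparent} when, for every $u\in\C$, all solutions of \eqref{yeq} are meromorphic near it. Such poles are characterized in terms of Laurent coefficients in~\cite{DG}.

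\begin{Theorem}\label{main1}
For every $\mu\in\C$ the following statements are equivalent, where $0<u\to\infty$.
\begin{enumerate}
\item[$(a)$] Equation \eqref{veq} has a solution $v(u,z)$ such that, for every $N$, we have $|g_N|+|h_N|=O(u^{-2N})$ uniformly on compact subsets of $D$. In particular, \eqref{olver} holds over these sets uniformly in $\arg z\in\R$.
\item[$(b)$] Equation \eqref{veq} has a solution such that $v(u,z)=K_\mu(uz)(1+o(1))$ uniformly for $z$ in compact subsets of $D\setminus\{0\}$ and $|\arg z|\le\pi$.
\item[$(c)$] The function $f$ extends meromorphically to $\Omega$, and all its poles are apparent.
\end{enumerate}
\end{Theorem}

It is clear that $(a)$ implies $(b)$.

\begin{proof}[Proof that $(c)$ implies $(a)$]
Let $Z$ be the set of poles. By the monodromy theorem all solutions of \eqref{yeq} are meromorphic on $\tilde\Omega$. Inserting the large-argument expansions of $K_\mu$, $K_{\mu+1}$ in $(2uz/\pi)^{1/2}S_\infty$, we get a formal solution $e^{-uz}\sum c_n(z)u^{-n}$ of \eqref{yeq}. Its coefficients are analytic in $D\setminus\{0\}$ and satisfy
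\begin{gather}\label{LGrec}
c_0=1,\qquad 2c_{n+1}'=c_n''-Qc_n .
\end{gather}

We recall the Liouville--Green estimate \cite[Chapter~10]{O2}. Take a path from a point $\zeta$, avoiding $Z\cup\{0\}$, along which $\Re z$ decreases. Continue any solution $(c_j)$ of \eqref{LGrec} along it. Let $y$ be the solution of \eqref{yeq} with the same Cauchy data at $\zeta$ as $y_n=e^{-uz}\sum_{j<n}c_ju^{-j}$. Variation of constants and Gronwall's inequality give
\begin{gather}\label{LG}
\big|e^{uz}(y-y_n)\big|\le\frac2{u^n}\int|c_n'|\,|dt|\;\exp\left(\frac1u\int|Q|\,|dt|\right),
\end{gather}
with integrals taken along the path.

Apply \eqref{LG} to the upper and lower halves of a small circle around a pole, starting at its rightmost point. Since $y$ is single-valued and $n$ is arbitrary, the two continuations of each $c_j$ have the same value at the leftmost point. By \eqref{LGrec} and induction they coincide near that point. So no solution of \eqref{LGrec} branches at a pole. Our particular solution does not branch at $0$ either. Neither does any other, since any two formal solutions differ by a factor independent of $z$. Thus the $c_j$ are single-valued in $\Omega\setminus(Z\cup\{0\})$.

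Let $E=-E$ be a compact subset of $D\setminus\{0\}$. Choose $\zeta\in D$ with $\Re\zeta>\max_E\Re z$ and $|\arg\zeta|<\frac12\pi$. Let $z\in E$, $|\arg z|\le\pi$. Since the vertical sections of $\Omega$ are intervals, we can join $\zeta$ to $z$ in $\Omega\setminus(Z\cup\{0\})$ by a polygonal path with strictly decreasing real part. If $\Re z<0$, we let it pass above or below $0$ according to the sign of $\arg z$, so that it ends on the correct sheet. Nearby points are reached by moving the last segment. By compactness, \eqref{LG} with $n=2N$ gives a solution $v=(2uz/\pi)^{-1/2}y$ with
\begin{gather*}
v-S_N=O\big(u^{-2N}|uz|^{-1/2}e^{-uz}\big)\qquad\text{for}\quad z\in E,\quad|\arg z|\le\pi .
\end{gather*}
By Lemma~\ref{transfer}, $|g_N|+|h_N|=O(u^{1-2N})$ on $E$. If $E$ contains a small circle around $0$, this bound extends to its interior by the maximum principle.

It remains to make $v$ independent of $N$ and $E$. Exhaust $D$ by compact sets $E_j$. We have found solutions $v_j$ with $|g_{j+1}|+|h_{j+1}|=O(u^{-2j-1})$ on $E_j$. Choose $u_j\uparrow\infty$ so that the remainders of $v_j$ satisfy
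\begin{gather*}
\big|g_N-A_Nu^{-2N}\big|+\big|h_N-z^{-1}B_Nu^{-2N}\big|\le u^{-2N}\qquad\text{on $E_j$ for $N\le j$, $u\ge u_j$}.
\end{gather*}
Then $(a)$ holds with $v=v_j$ for $u_j\le u<u_{j+1}$.
\end{proof}

\begin{proof}[Proof that $(b)$ implies $(c)$]
Lemma~\ref{transfer} with $N=1$ gives $\alpha\to1$ and $\beta/u\to0$ locally uniformly in $D\setminus\{0\}$. Put $\psi_-(z)=(2uz/\pi)^{1/2}v(z)$ and $\psi_+(z)=\psi_-(ze^{-\pi i})$. These functions solve \eqref{yeq}. The asymptotic form of $K_\nu(\xi)$ in $|\arg\xi|<\frac32\pi$ and Cauchy's estimate show that
\begin{gather}\label{psi}
e^{\mp uz}\psi_\pm\to1,\qquad u^{-1}e^{\mp uz}\psi_\pm'\to\pm1\qquad\text{for}\quad z\in\tilde D,\quad-\tfrac12\pi<\arg z<\tfrac32\pi .
\end{gather}

All rectangles and squares below are open, with sides parallel to the axes. Let $z,w\in D$, $\Re z=\Re w$ and $0\notin[z,w]$. We say that $z$ and $w$ are {\it linked} if some rectangle containing $[z,w]$ but not $0$, lifted to the surface of the logarithm, has the following property: for every $u\in\C$, every solution $y$ of \eqref{yeq} on $\tilde D$ extends meromorphically from a neighborhood of $z$ to the rectangle, and the extension agrees with $y$ near $w$. Since $y(z)\mapsto y(ze^{\pi i})$ permutes the solutions, this notion is independent of the lift and invariant under $z\mapsto-z$. It is symmetric, transitive, and preserved by small translations.

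{\it Step $1$. Let $z\ne w$ have the same real part. Suppose that the squares of half-side $\epsilon$ centered at $z$ and $w$ are disjoint and lie in $D$, and that their convex hull $\Pi$ does not contain $0$. If $z+\tau$ and $w+\tau$ are linked for one $\tau\in(-\epsilon,\epsilon)$, then they are linked for all such $\tau$.}

By symmetry we may assume that $\Pi$ lies in the sector in \eqref{psi}. The set of linked $\tau$ is open. If it is neither empty nor everything, one of its components has an end point in $(-\epsilon,\epsilon)$. We translate this point to $0$ and shrink $\epsilon$. Suppose first that the component lies to the left of $0$. Then all solutions, and hence $Q$, extend meromorphically to the union $\Pi'$ of the two squares and the left half of $\Pi$.

Put $o=z-\frac12\epsilon$, $p=z+\tau$, $q=w+\tau$. For small $\tau>0$ the segments $[o,p]$ and $[o,q]$ lie in $\Pi'$, and $[o,q]$ meets $[z,w]$ at a point $w'$ of the square around $w$. There are only countably many poles, so we can choose $\tau$ such that $[o,q]$ avoids them. The points $o$, $p$, $q$ lie in the squares, where \eqref{psi} holds. Lemma~\ref{tri}, with origin $o$ and $\psi=e^{uo}\psi_-$, shows that $z$ is linked to $w'$, and hence to $w$. This is a contradiction. If the component lies to the right of $0$, we argue in the opposite direction with $\psi_+$.

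{\it Step $2$. Any two points $z,w\in D$ with $\Re z=\Re w$ and $0\notin[z,w]$ are linked.}

Call a point of $D\cap i\R$ {\it central} if it is $0$, or if it is linked to the points near $0$ on its own half-axis. Write $z\sim w$ if $z$ and $w$ are linked or both central. This is an equivalence relation, and we denote its classes by $\langle z\rangle$. Points with equal real part in a square contained in $D$ are equivalent. We claim:
\begin{enumerate}
\item[$(*)$] Let $\Re z=\Re w$, and let $w$ be central if $\Re w=0$. Then the validity of $z+\tau\sim w+\tau$ is independent of $\tau$ for small real $\tau$.
\end{enumerate}
For $\Re w\ne0$ this is Step~1. A central point $w$ satisfies $w+\tau\sim\tau$ for small $\tau$, which settles the case $z=0$. Otherwise it allows us to replace $w$ by a point near $0$ on the half-axis of $z$, and Step~1 applies again.

By a {\it section} we mean a map $\sigma$ from an open real interval to $D/{\sim}$ which near each $\xi$ has the form $\sigma(\xi+\tau)=\langle z+\tau\rangle$ with $\Re z=\xi$, and which satisfies $\sigma(0)=\langle0\rangle$ if it is defined at $0$. By $(*)$, two sections that agree at one point agree on their common interval. So there is a maximal section $\sigma$ defined on an interval $J\ni0$. Let
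\begin{gather*}
X=\{z\in D\colon \Re z\in J,\ \langle z\rangle=\sigma(\Re z)\}.
\end{gather*}
Let $z\in D\cap\overline X$ and $\xi=\Re z$. Then $\langle z+\tau\rangle=\sigma(\xi+\tau)$ for some $\tau$ in every neighborhood of $0$. If $\xi$ were an end point of $J$, then $\xi\neq0$, and $\tau\mapsto\langle z+\tau\rangle$ would prolong $\sigma$. So $\xi\in J$, and $(*)$ shows that $X$ contains a neighborhood of $z$. As $D$ is connected and $0\in X$, we get $X=D$. Thus any two points with the same real part are equivalent. Two central points on the same half-axis are linked, so Step~2 is proved.

We can now continue all solutions along vertical segments not containing $0$. Such segments, with end points in $D$, cover $\Omega\setminus\{0\}$. By Step~2 the result does not depend on the segment, so it is meromorphic on $\tilde\Omega$. The function $y''/y-u^2-(\mu^2-\frac14)z^{-2}$, for any solution $y\ne0$, continues $f$. It is single-valued by the identity theorem. This proves $(c)$.
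\end{proof}

For $u=te^{i\theta}$ with fixed $\theta$, a rotation of $z$ as in \cite[Section~5]{V} gives the same theorem. The domain $\Omega$ is then replaced by the union $\Omega_\theta$ of the segments with end points in $D$ on which $\Re(e^{i\theta}z)$ is constant.

\begin{Corollary}
Statement $(a)$ holds for all even analytic $f$ if and only if every vertical section of $D$ is connected. For a given $f$, it holds in every direction $\theta$ if and only if $f$ extends meromorphically to the convex hull of $D$ with only apparent poles.
\end{Corollary}

\begin{proof}
If $\Omega=D$ then $(c)$ is trivial. If $\zeta\in\Omega\setminus D$, take $f(z)=1/(z^2-\zeta^2)$. A simple pole produces a logarithmic solution, so $(c)$ fails.

In the second statement sufficiency is clear. For necessity let $\zeta\notin D$ lie in the convex hull. The directions of $z-\zeta$, $z\in D$, form a connected open subset of the circle of length greater than $\pi$. Hence the $\theta$ with $\zeta\in\Omega_\theta$ form a nonempty connected set modulo $\pi$. A segment through $\zeta$ defining $\Omega_\theta$ can be turned slightly about $\zeta$ within $\Omega_\theta$, with its end points remaining in $D$. So the germ at $\zeta$ of the continuation of $f$ to $\Omega_\theta$ is locally constant in $\theta$. The continuations therefore fit together on the convex hull.
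\end{proof}

Poles can really occur in $(c)$. For $\mu=\frac12$ and $f(z)=-2/\cosh^2z$, equation \eqref{yeq} has the solutions $e^{\pm uz}(u\mp\tanh z)$, and $(a)$ holds for every admissible $D$ on which $f$ is analytic.

\section{Application to Kummer functions}\label{kummer}

From now on \eqref{par} holds, $D=\C$, and $v$ is the function \eqref{vU}. The symbols $\alpha$, $\beta$, $g_N$, $h_N$ refer to this solution. With $\mathbf M(a,b,x)=M(a,b,x)/\Gamma(b)$ we put
\begin{gather*}
v_\pm=\big(\tfrac12uz\big)^{\pm\mu}e^{-z^2/2}\,\mathbf M\big(\kappa+\tfrac12(1\pm\mu),1\pm\mu,z^2\big),\qquad
\rho=\kappa^\mu\frac{\Gamma(a-\mu)}{\Gamma(a)} .
\end{gather*}
If $\mu$ is not an integer, \cite[(13.2.42)]{NIST} reads
\begin{gather}\label{conn}
v=\frac{\pi}{2\sin(\pi\mu)}(\rho v_--v_+).
\end{gather}
By \eqref{Isol}, and by continuity for integer $\mu$,
\begin{gather*}
v_+=\alpha I_\mu(uz)+\beta\,\frac zuI_{\mu+1}(uz).
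\end{gather*}
So the expansions of $M$ and $U$ have the same remainders $g_N$, $h_N$, and our upper bounds apply to both.

Fix $0<\delta<\frac12\pi$. In this section $C$ denotes positive constants depending only on $\delta$. We set
\begin{gather*}
x=z^2,\qquad L=1+|z|^2+|b|^{1/2},\qquad d=\sin\delta .
\end{gather*}
Let $\Sigma_r$ be the set of points at distance at most $r$ from the sector $|\arg t|\le\frac12\pi-\delta$. On the convex set $\Sigma_{2d}$ the function $\lambda(s)=\frac12\coth\frac12s-\frac1s$ is analytic, and $|\lambda(s)|\le C\min(1,|s|)$. Define
\begin{gather*}
F(s)=e^{-x\lambda(s)}\left(\frac{\sinh\frac12s}{\frac12s}\right)^{\mu-1}
=\exp\left(-x\lambda(s)+(\mu-1)\int_0^s\lambda(\tau)\,d\tau\right),\\
\Psi(t,s)=F(s+t)\exp\int_0^t\left(\frac{\mu-1}{s+\tau}+\frac{x}{(s+\tau)^2}\right)d\tau,\qquad
p_k(t)=\frac1{2\pi i}\oint\frac{\Psi(t,s)}{s^{k+1}}\,ds .
\end{gather*}
The contour closely surrounds the segment $[-t,0]$ in the positive direction. The functions $p_k$ are analytic in $t\in\Sigma_d$ and entire in $x$.

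\begin{Lemma}\label{pk}
For $k=2,3$, $n\ge0$ and $t\in\Sigma_0$ we have
\begin{gather*}
\big|p_k^{(n)}(t)\big|\le Cn!\,\big(L^3/d\big)^nL^ke^{CL^3|t|}.
\end{gather*}
\end{Lemma}

\begin{proof}
Let $t\in\Sigma_d$. We integrate over the points at distance $r=d/L$ from $[-t,0]$. There $s+t\in\Sigma_{2d}$ and $|s+t|\le|t|+r$. Also $|x|\le L$ and $|\mu-1|\le2L^2$. Since $\min(|s+t|,|s+t|^2)\le4r^2+2|t|$, the exponent in $F(s+t)$ has modulus at most $C(1+L^2|t|)$. The second exponent in $\Psi$ has modulus at most $|t|(2L^2/r+L/r^2)\le CL^3|t|$. The contour has length $2|t|+2\pi r$, and $|s|\ge r$ on it. Hence $|p_k(t)|\le CL^ke^{CL^3|t|}$ on $\Sigma_d$. Cauchy's estimate on disks of radius $d/L^3$ completes the proof.
\end{proof}

\begin{Theorem}\label{main2}
There is a constant $C$, depending only on $\delta$, with the following property. Let $b,z\in\C$, $|\arg u|\le\frac12\pi-\delta$ and $|u|^2\ge CL^3$. Then
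\begin{gather}\label{laplace}
\alpha=1+x\int_0^\infty e^{-\kappa t}p_2(t)\,dt,\qquad
\beta=\frac x6-2\int_0^\infty e^{-\kappa t}\big(bp_2(t)+xp_3(t)\big)\,dt,
\end{gather}
where the integrals are taken along $\arg t=-\arg u$. For every $N\ge1$,
\begin{gather}\label{gevrey}
|g_N|+\frac{|h_N|}{L}\le(N-1)!\left(\frac{CL^3}{|u|^2}\right)^N .
\end{gather}
\end{Theorem}

\begin{proof}
We start from Temme's integral \cite[Section~3.1]{T}, with $2-b$ in place of $b$, and replace his repeated integration by parts by a continuous process. Fix $b$, let $z>0$ be bounded, and let $u>0$ be large. Put
\begin{gather*}
\mathcal I[G]=\frac12\left(\frac u{2z}\right)^\mu\int_0^\infty e^{-\kappa s-x/s}s^{\mu-1}G(s)\,ds,\qquad
\mathcal D=\frac\partial{\partial s}+\frac{\mu-1}s+\frac x{s^2}.
\end{gather*}
Formulas \cite[(13.2.40), (13.4.4)]{NIST}, with the substitution $t=1/(e^s-1)$, give $v=\mathcal I[F]$. By \cite[(10.32.10)]{NIST}, $\mathcal I[1]=k_0$ and $\mathcal I[s]=-2k_1$. If $G$ and $G'$ grow at most exponentially, integration by parts gives $\mathcal I[\mathcal DG]=\kappa\mathcal I[G]$ for large $\kappa$.

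For $s,t\ge0$ define
\begin{gather*}
H(t,s)=\frac{s^2}{2\pi i}\oint\frac{\Psi(t,\sigma)}{\sigma^2(\sigma-s)}\,d\sigma,
\end{gather*}
where the contour has distance $d$ from $[-t,s]$. This function is analytic, and it grows at most exponentially in $s+t$, as do its first derivatives. For small $s$, $t$ we have $H=\sum_{k\ge2}p_k(t)s^k$. In particular, $H(0,s)=F(s)-1+\frac1{12}xs$.

From $\partial_t\Psi=\mathcal D\Psi$ we get $p_k'=(k+\mu)p_{k+1}+xp_{k+2}$. Therefore
\begin{gather*}
\partial_tH=\mathcal DH-xp_2-(bp_2+xp_3)s,
\end{gather*}
first for small $s$, $t$, and then for all $s>0$, $t\ge0$ by analyticity. Applying $\mathcal I$, we obtain
\begin{gather*}
\frac d{dt}\big(e^{-\kappa t}\mathcal I[H(t,\cdot)]\big)=-e^{-\kappa t}\big(xp_2k_0-2(bp_2+xp_3)k_1\big).
\end{gather*}
Integration over $0<t<\infty$ gives $v=\alpha k_0+\beta k_1$ with $\alpha$, $\beta$ as in \eqref{laplace}.

These two functions are even and analytic in any given disk in the $z$-plane when $u$ is large. By Lemma~\ref{coef} they are the coefficient functions. On the ray $\arg t=-\arg u$ we have $\Re(\kappa t)\ge d|\kappa t|$. So Lemma~\ref{pk} and rotation of the path extend \eqref{laplace} to all $u$ in the theorem. For large $C$ this region contains no pole of $\Gamma(1+a-b)$.

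Let $p$ stand for $xp_2$ or for $(bp_2+xp_3)/L$. By Lemma~\ref{pk}, $|p^{(n)}(t)|\le Cn!\,(L^3/d)^{n+1}e^{CL^3|t|}$. In the identity
\begin{gather*}
\int_0^\infty e^{-\kappa t}p(t)\,dt=\sum_{n=0}^{N-2}\frac{p^{(n)}(0)}{\kappa^{n+1}}+\frac1{\kappa^{N-1}}\int_0^\infty e^{-\kappa t}p^{(N-1)}(t)\,dt
\end{gather*}
the last term is therefore bounded by $(N-1)!\,(CL^3/|u|^2)^N$. This gives expansions of $\alpha$, $\beta$ in powers of $u^{-2}$ with the remainder bound \eqref{gevrey}. Finally, for fixed $b$ and $z\neq0$, \cite[Theorem~8.7]{V} and Lemma~\ref{transfer} show that $|g_N|+|h_N|=O(u^{1-2N})$ for all $N$ as $0<u\to\infty$. Hence the coefficients of our expansions are $A_s$ and $B_s/z$.
\end{proof}

Thus the expansion is uniform on all sheets for $z=o(u^{1/3})$, $b=o(u^{4/3})$. Taking $N$ close to $|u|^2/(CL^3)$, we also see that the left-hand side of \eqref{gevrey} can be made $O(\exp(-c|u|^2/L^3))$ with $c=c(\delta)>0$.

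\begin{Remark}
The condition $b=o(u^{4/3})$ cannot be weakened to $b=O(u^{4/3})$. Let $u,\mu\to+\infty$ with $\mu^3=24\gamma^2\kappa^2$, where $\gamma>0$ is fixed. The limiting forms of $U$ and $K_\mu$ at $0$ give
\begin{gather*}
\lim_{z\to0^+}\frac v{k_0}=\rho,\qquad\lim_{z\to0^+}\frac{S_N}{k_0}=1-2\mu\sum_{s=0}^{N-1}\frac{B_s'(0)}{u^{2s+2}} .
\end{gather*}
By Stirling's formula, $\ln\rho=-\int_{-\mu/2}^{\mu/2}\ln(1+\tau/\kappa)\,d\tau+o(1)\to\gamma^2$. By \eqref{gevrey}, the polynomial $B_s'(0)$ has degree at most $\frac12(3s+1)$ in $\mu$. So the second expression tends to a polynomial in $\gamma$. This differs from $e^{\gamma^2}$ except at isolated values of $\gamma$.
\end{Remark}

\section{The exact range of validity}\label{exact}

We now fix $b\in\C$, $N\ge1$ and $R_0>0$, and constants may depend on these. We allow $|\arg u|\le\frac12\pi$, which covers all large complex $a$. For $\frac14\pi\le\arg u\le\frac12\pi$ put
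\begin{gather*}
v^*(z)=v\big(ue^{-\pi i/2},ze^{\pi i/2}\big),\qquad \chi(z)=v^*(z)-e^{\pi i\mu}v^*\big(ze^{-\pi i}\big),\qquad \eta=e^{2\pi i(a-b)} .
\end{gather*}
The substitution $(u,z)\mapsto(ue^{-\pi i/2},ze^{\pi i/2})$ preserves \eqref{veq} and $k_0$, and changes the sign of $k_1$. By induction from \eqref{rec}, it multiplies $A_s$ by $(-1)^s$ and $B_s/z$ by $(-1)^{s+1}$. So it preserves $S_N$. Consequently the remainders $g_N^*$, $h_N^*$ of $v^*$ satisfy \eqref{gevrey} with $\delta=\frac14\pi$. The next lemma is a form of a classical connection formula.

\begin{Lemma}\label{stokes}
If $\frac14\pi\le\arg u\le\frac12\pi$, $|u|$ is large and $\eta\ne1$, then
\begin{gather}\label{st}
v=v^*+\frac\eta{1-\eta}\,\chi .
\end{gather}
\end{Lemma}

\begin{proof}
By continuity we may assume that $\mu$ and $a$ are not integers. By Kummer's transformation, the above substitution preserves $v_\pm$. It replaces $\rho$ by
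\begin{gather*}
\rho^*=e^{-\pi i\mu}\kappa^\mu\frac{\Gamma(1-a)}{\Gamma(1+\mu-a)}=\rho\,\frac{1-\eta}{1-e^{2\pi i\mu}\eta},
\end{gather*}
where we used the reflection formula. Now \eqref{conn} gives $(1-\eta)v(z)=v^*(z)-e^{\pi i\mu}\eta\,v^*(ze^{-\pi i})$, which is \eqref{st}.
\end{proof}

For $R\ge R_0$ we write
\begin{gather*}
\omega=R^3/|u|,\qquad\Theta=\exp\big({-}|u|(\pi\Re u-2R)\big).
\end{gather*}

\begin{Theorem}\label{upper}
There are $c,C>0$ such that, if $|\arg u|\le\frac12\pi$, $R\ge R_0$, $\omega\le c$ and $\Theta\le1$, then
\begin{gather*}
|g_N|\le C\big(\omega^{2N}+\Theta\big),\qquad|h_N|\le C\left(R^2\omega^{2N}+\frac{|u|}R\Theta\right)\qquad\text{for}\quad|z|\le R .
\end{gather*}
\end{Theorem}

\begin{proof}
We have $L\le CR^2$, and $|u|$ is large when $c$ is small. For $|\arg u|\le\frac14\pi$ the result follows from Theorem~\ref{main2}. By complex conjugation it remains to treat $\frac14\pi\le\arg u\le\frac12\pi$. Then
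\begin{gather}\label{eta}
|\eta|e^{2R|u|}=e^{\pi\Im b}\Theta_0,\qquad\Theta_0:=\exp\big(2R|u|-\pi\Re u\,\Im u\big)\ge\Theta .
\end{gather}
If $\Re u\le2R$, then $\Re u\,(|u|-\Im u)\le(\Re u)^3/|u|\le8\omega$, so $\Theta_0\le C\Theta$. If $\Re u>2R$, then $\Theta_0\le e^{-2R|u|}\le C\omega^{2N}$. In both cases $\Theta_0\le C(\omega^{2N}+\Theta)$, and $|\eta|\le\frac12$ for small $c$.

By \eqref{gevrey} with $N=1$, the coefficient functions of $v^*$ satisfy $|\alpha^*|+|z\beta^*/u|\le C$ for $|z|\le R$. Hence $|\chi(z)|\le C|uz|^{-1/2}e^{R|u|}$ for $|z|=R$, $|\arg(uz)|\le\pi$. We apply Lemma~\ref{transfer} to the solution $\chi$, with $N=0$ and $\epsilon=Ce^{2R|u|}$. Its coefficient functions are bounded by $Ce^{2R|u|}$ and $C|u|R^{-1}e^{2R|u|}$ on $|z|=R$, and therefore in the disk. The theorem follows from \eqref{st}, \eqref{eta} and the bounds for $g_N^*$, $h_N^*$.
\end{proof}

\begin{Theorem}\label{main3}
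Consider a sequence of pairs $(u,R)$ with $u\to\infty$, $|\arg u|\le\frac12\pi$ and $R\ge R_0$, avoiding the poles of $\Gamma(1+a-b)$. The following statements are equivalent.
\begin{enumerate}
\item[$(a)$] $|g_N|+R|h_N/u|\to0$ uniformly for $|z|\le R$.
\item[$(b)$] $v-S_N=o(|k_0|+|S_N|)$ uniformly on the segment $\arg z=-\arg u$, $\frac12R_0\le|z|\le R$.
\item[$(c)$] Condition \eqref{range} holds, that is, $\omega\to0$ and $\Theta\to0$.
\end{enumerate}
\end{Theorem}

Statement $(a)$ gives the expansion on all sheets. Statement $(b)$ involves one segment only and no choice of $g$, $h$. So when \eqref{range} fails, no other choice of the remainders can restore the expansion.

\begin{proof}
By Theorem~\ref{upper}, $(c)$ implies $(a)$. On the segment we have $k_1/k_0=-(z/u)(1+o(1))$, so $(a)$ implies $(b)$.

Assume $(b)$. By splitting the sequence and conjugating, we may suppose that either $\frac14\pi\le\arg u\le\frac12\pi$ throughout, or $|\arg u|\le\frac14\pi$ throughout. Consider the first case. Let $c>0$ be small, and put $r=\min(R,(c|u|)^{1/3})$. Define $z_0$, $z_1$ on the segment by $uz_j=r|u|-j$. By \eqref{gevrey}, $S_N/k_0$ is bounded at these points. Thus $(b)$ and \eqref{st} give
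\begin{gather}\label{two}
\frac{v^*-S_N}{k_0}(z_j)+\frac\eta{1-\eta}\,\frac\chi{k_0}(z_j)\to0,\qquad j=0,1 .
\end{gather}
The functions $g_N^*$ and $zh_N^*/u$ are bounded for $|z|\le2r$, and $|z_0-z_1|=1/|u|$. By Cauchy's estimate, the first terms in \eqref{two} for $j=0$ and $j=1$ differ by $o(1)$.

On the other hand, $\alpha^*=1+O(c)$ and $z\beta^*/u=O(c)$ at $z_j$. The asymptotic form of $K_\nu$ then gives
\begin{gather*}
\frac\chi{k_0}(z_j)=-ie^{\pi i\mu}e^{2r|u|-2j}\big(1+O(c)+o(1)\big).
\end{gather*}
Here and below the $O$-constants are independent of $c$. For small $c$ these two values differ by at least a positive multiple of $e^{2r|u|}$. Subtracting the two relations \eqref{two}, we find $\eta e^{2r|u|}/(1-\eta)\to0$. Hence
\begin{gather}\label{both}
\eta e^{2r|u|}\to0\qquad\text{and}\qquad\frac{v^*-S_N}{k_0}(z_0)\to0 .
\end{gather}

By induction from \eqref{rec}, the leading terms of $A_s$ and $B_s$ are $(z^3/6)^{2s}/(2s)!$ and $(z^3/6)^{2s+1}/(2s+1)!$. Put $\xi=z_0^3/(6u)$, so that $|\xi|\le c/6$. Using \eqref{gevrey} with $N+1$ in place of $N$, we obtain
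\begin{gather*}
\frac{v^*-S_N}{k_0}(z_0)=\frac{\xi^{2N}}{(2N)!}+O\big(|\xi|^{2N+1}\big)+o(1).
\end{gather*}
For small $c$, \eqref{both} forces $\xi\to0$. So eventually $r=R$, and $\omega\to0$. Now \eqref{both} and \eqref{eta} give $\Theta\to0$.

In the second case the last display holds with $v$ in place of $v^*$, and it gives $\omega\to0$ directly. Then $\Theta\to0$ because $\Re u\ge|u|/\sqrt2$.
\end{proof}

\begin{Corollary}
Fix $b\in\C$, $N\ge1$, $R>0$ and $\sigma>0$. The expansion \eqref{olver} of the function \eqref{vU} holds uniformly for $0<|z|\le R$ and all $\arg z$, as $u\to\infty$ in the half-plane $\Re u\ge\sigma$, if and only if $\sigma>2R/\pi$.
\end{Corollary}

\begin{proof}
If $\sigma>2R/\pi$, then $\Theta$ is exponentially small and Theorem~\ref{upper} applies. Otherwise the half-plane contains the line $\Re u=2R/\pi$. On this line $\Theta=1$, so statement $(b)$ of Theorem~\ref{main3} fails.
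\end{proof}

\section{Concluding remark}

Theorem~\ref{main1} concerns uniformity on compact subsets of $D$. Remark~\ref{unbounded} reduces uniformity on an unbounded set to the same question for $|\arg z|\le\pi$, which depends on the behavior of $f$ at infinity. For Kummer functions, \eqref{st} and Theorem~\ref{main2} still describe $U$ when $b$ is unbounded and $a$ approaches the negative real axis. However, we have determined the exact region in which the second term of \eqref{st} is negligible only for fixed $b$.

\end{document}
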